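\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\gf}{\mathfrak g}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

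\begin{document}

\title[Quasi-invariant measures with no invariant density]
{Quasi-invariant Gaussian measures with no invariant density for the defocusing cubic nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time transport of Gaussian measures by the defocusing cubic wave and Klein--Gordon equations on $\T^2$ and $\T^3$. For a family of Gaussian measures on Gevrey spaces, we prove that the measure is quasi-invariant, but that every invariant probability measure is singular with respect to it. More precisely, the increment of the Cameron--Martin energy is finite at each time and, almost surely, exceeds $c\log t$ outside a set of times of density zero. Consequently, the time averages of the Radon--Nikodym derivatives tend to zero in measure. No smallness is assumed. The proof detects the resonant scattering of high frequencies by comparing forward and backward correlations.
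\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}

A measure $\mu$ is quasi-invariant under a flow $\Phi(t)$ if all the pushforwards $\Phi(t)_*\mu$ are equivalent to $\mu$. For Hamiltonian PDEs, the first Gaussian examples came from invariant measures. The Gibbs measures of \cite{Bo} have densities with respect to a Gaussian measure of low regularity. For completely integrable equations, the higher conservation laws give invariant densities with respect to Gaussian measures of arbitrarily high Sobolev regularity \cite{Zh,TV}.

Tzvetkov \cite{Tz} discovered that quasi-invariance can be proved directly, in situations where no invariant measure is known. For the cubic wave equation, this was done on $\T^2$ by Oh and Tzvetkov \cite{OT}, and was extended to $\T^3$ and to fractional regularities in \cite{GOTW,STX}. Formulas and $L^p$-bounds for the densities
\[
f_t=\frac{d\,\Phi(t)_*\mu}{d\mu}
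\]
are now available for many models; see for instance \cite{DT,FS,SuT,ToV}. There are also recent results in which a Gaussian measure becomes singular at finite times \cite{CT,Coe,NT}.

These works concern finite times, or give upper bounds for large times. In \cite[Subsection~1.3]{OT}, Oh and Tzvetkov asked about the compactness in $t$ of the family $\{f_t\}$ and about its time averages. Any weak $L^1$ limit point of these averages is an invariant density. Their question is therefore tied to a basic alternative. Either quasi-invariance comes from a hidden invariant measure, as it does for integrable equations, or the Gaussian ensemble drifts away for good while staying equivalent to itself at each time.

We prove that the second scenario occurs for the cubic wave equation, for the Gevrey versions of the measures of \cite{OT}. We are not aware of an earlier example of a Gaussian measure which is quasi-invariant under an autonomous nonlinear Hamiltonian PDE and is shown to carry no invariant density.

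\subsection{Main result}

Let $d\in\{2,3\}$, $\T^d=(\R/2\pi\Z)^d$ and $m\ge0$. We consider
\begin{equation}\label{NLW}
\dt u=v,\qquad \dt v=\Delta u-mu-u^3
\end{equation}
for real-valued $u$ and $v$. The Hamiltonian
\[
H(u,v)=\frac12\int_{\T^d}\big(v^2+|\nabla u|^2+mu^2\big)dx+\frac14\int_{\T^d}u^4dx
\]
is conserved, and \eqref{NLW} defines a global flow $\Phi(t)$ on $\HH^1$, where $\HH^\sigma=H^\sigma(\T^d)\times H^{\sigma-1}(\T^d)$.

Let $J=\sqrt{1-\Delta}$ and fix $s\in\R$, $a>0$ and $0<\gamma<1$. Our Gaussian measure is formally
\[
d\mu=Z^{-1}e^{-E(u,v)}du\,dv,\qquad E(u,v)=\tfrac12\big\|e^{aJ^\gamma}(u,v)\big\|_{\HH^{s+1}}^2 .
\]
Rigorously, $\mu$ is the law of the pair with Fourier coefficients
\begin{equation}\label{series}
\ft u_n=\frac{e^{-a\jb n^\gamma}}{\jb n^{s+1}}\,g_n,\qquad
\ft v_n=\frac{e^{-a\jb n^\gamma}}{\jb n^{s}}\,h_n .
\end{equation}
Here $g_n,h_n$ are standard complex Gaussian variables, independent except for the relations $g_{-n}=\cj{g_n}$ and $h_{-n}=\cj{h_n}$, with $g_0,h_0$ real. The choice $a=0$ would give the measure $\mu_s$ of \cite{OT}; we allow $a>0$ to be arbitrarily small.

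We also use \eqref{series} to define coordinates $g_n,h_n$ of an arbitrary pair $(u,v)$. The Cameron--Martin energy $E$ is infinite $\mu$-almost surely. We fix an even real function $\chi\in C_c^\infty(\R^d)$ with $\chi(0)=1$ and set
\[
E_N(u,v)=\frac12\sum_{n\in\Z^d}\chi(n/N)\big(|g_n|^2+|h_n|^2\big).
\]

\begin{theorem}\label{THM:main}
Let $m\ge0$, $s\in\R$, $a>0$, and suppose that
\begin{equation}\label{range}
d=2,\quad \tfrac34<\gamma<1,\qquad\text{or}\qquad d=3,\quad \tfrac13<\gamma<\tfrac12 .
\end{equation}
\begin{enumerate}
\item[(i)] The measure $\mu$ is quasi-invariant under $\Phi(t)$. For each $t\in\R$, the limit
\[
I_t=\lim_{N\to\infty}\big(E_N\circ\Phi(t)-E_N\big)
\]
exists in $\mu$-probability, it has a version jointly measurable in $(t,u,v)$, and $f_t\circ\Phi(t)=e^{I_t}$.
\item[(ii)] There is $c>0$ such that, for $\mu$-almost every $(u,v)$,
\[
\big|\{t\in[0,T]:\ I_t(u,v)\le c\log T\}\big|=O(T^{1-c})\qquad\text{as }T\to\infty .
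\]
\item[(iii)] Every Borel probability measure on $\HH^1$ which is invariant under $\Phi(t)$ is singular with respect to $\mu$.
\end{enumerate}
\end{theorem}

The next statement answers, for these measures, the question on compactness and time averages. We normalize the total variation distance so that it equals $1$ for mutually singular probability measures.

\begin{corollary}\label{COR}
Under the assumptions of Theorem~\ref{THM:main}, the following hold.
\begin{enumerate}
\item[(i)] The averages $\frac1T\int_0^Tf_t\,dt$ tend to $0$ in $\mu$-measure as $T\to\infty$.
\item[(ii)] For all probability measures $\nu\ll\mu$ and $\rho$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|\Phi(t)_*\nu-\rho\|_{\rm TV}\,dt=1 .
\]
\item[(iii)] For all $t>1$ outside a set of density zero, and all $1<p<\infty$,
\[
\int f_t\log f_t\,d\mu\ge\frac c2\log t-1,\qquad \|f_t\|_{L^p(\mu)}\ge\frac12\,t^{c(1-1/p)} .
\]
\end{enumerate}
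\end{corollary}

\subsection{Remarks \& comments}

The new content of Theorem~\ref{THM:main} is in (ii) and (iii). Part (i) is proved by the method of \cite{Tz,OT}, with a formula for the density in the spirit of \cite{DT,FS}. It holds for all $0<\gamma<2-\frac d2$.

The phenomenon is infinite-dimensional. For a Galerkin truncation of \eqref{NLW}, every non-degenerate Gaussian measure is equivalent to the Gibbs measure, so the corresponding densities are uniformly integrable in $t$. Note also that \eqref{NLW} and $\mu$ are invariant under time reversal, so (ii) holds for negative times as well.

Part (ii) is an almost sure form of the transfer of energy to high frequencies. The constructions of turbulent solutions, such as \cite{CKSTT,Ch} for the Schr\"odinger equation, produce special initial data. Here the conclusion holds for almost every datum of a non-degenerate Gaussian ensemble, of any size. On the other hand, the growing quantity is the increment of an infinite energy, and we do not claim that a finite Sobolev norm is unbounded.

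We do not prove Theorem~\ref{THM:main} for the Sobolev measures $\mu_s$, that is, for $a=0$, and we leave that case open. The only available bound on the linearized flow is exponential in time, and we use the Gevrey decay to absorb it. The upper bound on $\gamma$ in \eqref{range} is the condition under which the renormalized energy estimate of Section~\ref{SEC:QI} holds. The lower bound comes from our method. Gaussian measures on Gevrey spaces are also used in the theory of long time stability; see for instance \cite{LX}.

\subsection{Forward and backward correlations}\label{SUBSEC:idea}

We identify $(u,v)$ with the complex function
\[
z=\tfrac1{\sqrt2}\big(J^{\frac12}u+iJ^{-\frac12}v\big)\in H^{\frac12}(\T^d),
\]
and write $\|z\|=\|z\|_{H^{1/2}}$, $\omega_n=\jb n$ and $e_n=e^{in\cdot x}$. Under $\mu$, the variables
\[
\gf_n(z)=\frac{\ft z_n}{\sigma_n}=\frac{g_n+ih_n}{\sqrt2},\qquad \sigma_n=e^{-a\omega_n^\gamma}\omega_n^{-s-\frac12},\qquad n\in\Z^d,
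\]
are independent standard complex Gaussians. The differential of the flow is real-linear. We define its complex-linear matrix elements $\alpha$ by
\begin{equation}\label{alpha}
\big(D\Phi(t)(z)[\zeta e_n]\big)^{\wedge}_{n'}=\alpha(t,z;n',n)\,\zeta+\alpha'(t,z;n',n)\,\cj\zeta,\qquad\zeta\in\C .
\end{equation}

Suppose for a moment that the flow is linear, and consider the correlation of $\gf_{n+k}$ at time $t$ with $\gf_n$ at time $0$. If the solution has law $\mu$ at time $0$, this correlation is $\alpha\,\sigma_n/\sigma_{n+k}$. If it has law $\mu$ at time $t$, the symplectic structure shows that the correlation is $\alpha\,\sigma_{n+k}/\sigma_n$. The Radon--Nikodym derivative between these two laws on trajectories is $e^{I_t}$. Hence $I_t$ must be large whenever the two families of correlations are far apart in $\ell^2$. Comparing forward and backward laws in this way is familiar from fluctuation theorems in statistical physics \cite{ES}.

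We now fix the scales at which we make this comparison for the nonlinear flow. By \eqref{range}, we can choose $\beta$ with
\begin{equation}\label{beta}
d<\beta<\frac1{4-d-2\gamma},\qquad\text{and then}\qquad\beta\gamma>1 .
\end{equation}
Put $\kappa=1-\beta(4-d-2\gamma)\in(0,1)$ and $\delta=\kappa/100$. For large $T$, let
\begin{equation}\label{scales}
N=T^\beta,\qquad K=\big\lfloor(a^{-1}\delta\log T)^{1/\gamma}\big\rfloor,\qquad k=(3K,0,\dots,0),
\end{equation}
\[
\SSS=\Big\{n\in\Z^d:\ 1.1N\le|n|\le1.2N,\quad \tfrac12K\le\frac{k\cdot n}{|n|}\le\tfrac32K\Big\}.
\]
With $r_n=\sigma_n/\sigma_{n+k}$, define $\Theta_t(z)\ge0$ by
\begin{equation}\label{Theta}
\Theta_t(z)^2=\sum_{n\in\SSS}|\alpha(t,z;n+k,n)|^2\big(r_n-r_n^{-1}\big)^2 .
\end{equation}

\begin{theorem}\label{THM:test}
Given $R\ge1$, there is $C>0$ such that, for all large $T$,
\[
\mu\big(\|z\|\le R,\ \Theta_t(z)\ge L,\ I_t(z)\le\ell\big)\le Ce^{\ell}L^{-\frac23}\log T
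\]
for all $0\le t\le T$, $10\le L\le T$ and $\ell\ge0$.
\end{theorem}

It then remains to show that $\Theta_t$ is large. A high frequency wave sees the potential $3u^2$. It is scattered from $n$ to $n+k$ by the part of $u^2$ with space frequency $k$ and time frequency close to $k\cdot n/|n|$. This leads to $\Theta_t^2\ges N^{d-4+2\gamma}\,t$, up to small powers of $T$, provided that this part of $u^2$ does not die out. We know nothing about the long time dynamics of the low frequencies. However, the states for which this part of $u^2$ is very small have small $\mu$-measure, and a typical solution can reach them only at times when $I_t$ is already large. In both cases, $I_t$ grows.

\subsection{Organization of the paper}

Section~\ref{SEC:det} contains the deterministic estimates. In Section~\ref{SEC:QI}, we prove Theorem~\ref{THM:main}\,(i), and in Section~\ref{SEC:test}, Theorem~\ref{THM:test}. In Section~\ref{SEC:scat}, we bound $\Theta_t$ from below in terms of the space-time spectrum of $u^2$, and in Section~\ref{SEC:nondeg} we study this spectrum. The proofs are completed in Section~\ref{SEC:proof}.

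\subsection{Notation}

The torus carries the normalized Lebesgue measure. We write $\pi_N$ for the projector onto the frequencies $|n|\le N$, and $\pi_N^\perp={\rm Id}-\pi_N$. We set
\[
\NN(u)=u^3+(m-1)u,\qquad V=\NN'(u)=3u^2+m-1,
\]
\[
\|z\|_X^2=\sum_n\jb n^{-4}|\gf_n(z)|^2,\qquad B_R=\{z:\|z\|_X\le R\}.
\]
Since $d\le3$, we have $\int\|z\|_X^2d\mu<\infty$. We denote by $w^*$ the function with Fourier coefficients $|\ft w_n|$. Constants may depend on the fixed parameters and on the radius $R$. In Sections~\ref{SEC:det} and \ref{SEC:QI}, $N$ and $T$ are free parameters. From Section~\ref{SEC:test} on, they are related by \eqref{scales}, and $T$ is large in terms of $R$.

We use two facts about a complex-valued polynomial $P\ne0$ of degree at most $j\in\{1,2\}$ in Gaussian variables:
\begin{align}
\|P\|_{L^p}&\le(p-1)^{j/2}\|P\|_{L^2},\qquad p\ge2,\label{hyp}\\
{\rm Prob}\big(|P|\le\eps\|P\|_{L^2}\big)&\le C\eps^{1/j},\qquad\eps>0,\label{CW}
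\end{align}
with $C$ absolute. The first is the Wiener chaos estimate \cite[Theorem~I.22]{Si}. The second is the Carbery--Wright inequality \cite{CW}, applied to the real or imaginary part of $P$.

\section{On the well-posedness and the high frequency decay of solutions}\label{SEC:det}

In terms of $z$, equation \eqref{NLW} and its linearization read
\begin{align}
i\dt z&=Jz+2^{-\frac12}J^{-\frac12}\NN(u),\qquad u=2^{-\frac12}J^{-\frac12}(z+\cj z),\label{zeq}\\
i\dt y&=Jy+\VV(t)(y+\cj y),\qquad\VV=\tfrac12J^{-\frac12}VJ^{-\frac12}.\label{lin}
\end{align}
Let $\Phi_N(t)$ be the flow obtained by replacing $\NN(u)$ with $\pi_N\NN(\pi_Nu)$, and let $\Phi_\infty=\Phi$. The flow $\Phi_N$ is Hamiltonian on the range of $\pi_N$, where it conserves $H$, and equals $e^{-itJ}$ on the range of $\pi_N^\perp$. On $\T^3$, we use the Strichartz estimate \cite{Ka}:
\begin{equation}\label{Str}
\|e^{\pm itJ}w\|_{L^p([0,1];L^q(\T^3))}\les\|w\|_{H^1},\qquad\tfrac1p+\tfrac3q=\tfrac12,\quad6\le q<\infty .
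\end{equation}

\begin{lemma}\label{LEM:basic}
Let $\|z\|\le R$. There is $C=C(R)$ such that the following hold for all $t\in\R$.
\begin{enumerate}
\item[(i)] $\|\Phi_N(t)z\|\le C$ for all $N\le\infty$, and $\Phi_N(t)z\to\Phi(t)z$ in $H^{\frac12}$ as $N\to\infty$.
\item[(ii)] $\Phi(t)$ is smooth on $H^{\frac12}$, and $\|D^j\Phi(t)(z)\|\le Ce^{C|t|}$ for $j=1,2,3$.
\item[(iii)] $\alpha(-t,\Phi(t)z;n,n')=\cj{\alpha(t,z;n',n)}$.
\item[(iv)] $\int_0^T\|V(t)\|_{L^q}\,dt\le C(R,q)\,T$ for $q<\infty$ and $T\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1\subset L^6$, the nonlinearity in \eqref{zeq} is a continuous polynomial map on $H^{\frac12}$. Moreover, $H$ controls the $\HH^1$-norm, also for $m=0$, because $\|u\|_{L^2}\le\|u\|_{L^4}$. Thus (i) and (ii) follow from the conservation of $H$ and Gronwall's inequality.

As $V$ is real, \eqref{lin} preserves the form ${\rm Im}\,\jb{y,y'}_{L^2}$. With $A=D\Phi(t)(z)$, we have $A^{-1}=D\Phi(-t)(\Phi(t)z)$, and hence
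\[
{\rm Im}\,\jb{A(\zeta e_n),\zeta'e_{n'}}={\rm Im}\,\jb{\zeta e_n,A^{-1}(\zeta'e_{n'})}.
\]
Comparing the terms in $\zeta\cj{\zeta'}$ gives (iii). Finally, (iv) follows from the Sobolev embedding if $d=2$. If $d=3$, we apply \eqref{Str} and Duhamel's formula on unit intervals, noting that $p>2$ and that $\NN(u)$ is bounded in $L^2$.
\end{proof}

The next lemma is an almost conservation law of the type introduced by Selberg and Tesfahun \cite{SeT}; see \cite{dSC} for the wave equation. For $0<\lambda\le1$, let $M$ be the Fourier multiplier with symbol
\[
M(n)=e^{\varphi(\jb n)},\qquad\varphi(r)=\min\big(\lambda r,\tfrac a2r^\gamma\big).
\]
Since $\varphi$ is increasing and concave with $\varphi(0)=0$, we have $M(n+n')\le M(n)M(n')$.

\begin{lemma}\label{LEM:acl}
Let $0<\theta<\frac1{d-1}$ and $R\ge1$. There are $c,C>0$ such that, if $\|Mz\|\le R$ and $\lambda^\theta(1+|t|)\le c$, then $\|M\Phi_N(t)z\|\le C$ for all $N\le\infty$.
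\end{lemma}

\begin{proof}
By Lemma~\ref{LEM:basic}\,(i) and Fatou's lemma, we may assume that $N<\infty$, and then that $z=\pi_Nz$. With $U=Mu$, we have
\[
\frac d{dt}H(U,\dt U)=\int\dt U\cdot\mathcal B(U,U,U)\,dx,\qquad\mathcal B(U,U,U)=U^3-M(u^3).
\]
The trilinear operator $\mathcal B$ has symbol
\[
0\le1-\frac{M(n_1+n_2+n_3)}{M(n_1)M(n_2)M(n_3)}\le\min\Big(1,\lambda\sum_j\jb{n_j}\Big)\le\lambda^\theta\sum_j\jb{n_j}^\theta .
\]
We claim that, for $w_j\in H^1$ and any choice of signs,
\begin{equation}\label{tri}
\big\|\mathcal B(e^{\pm itJ}w_1,e^{\pm itJ}w_2,e^{\pm itJ}w_3)\big\|_{L^2([0,1]\times\T^d)}\les\lambda^\theta\prod_j\|w_j\|_{H^1}.
\end{equation}
Multiply by a Schwartz function $\eta(t)$ with $|\eta|\ge1$ on $[0,1]$ and $\ft\eta\ge0$, and apply Plancherel's theorem in $(t,x)$. This bounds the left-hand side by $\lambda^\theta$ times three terms of the form
\[
\big\|\eta\cdot e^{\pm itJ}J^\theta w_1^*\cdot e^{\pm itJ}w_2^*\cdot e^{\pm itJ}w_3^*\big\|_{L^2(\R\times\T^d)}.
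\]
For $d=2$, we use $H^{1-\theta}\subset L^{2/\theta}$ and $H^1\subset L^q$, $q<\infty$, at each time. For $d=3$, we place the three waves in $L^\infty_tL^3_x$, $L^4_tL^{12}_x$ and $L^4_tL^{12}_x$ on each unit interval, by $H^{\frac12}\subset L^3$ and \eqref{Str}. This proves \eqref{tri}.

Suppose that $\|(U,\dt U)\|_{\HH^1}\le R'$ on an interval of length at most one. There we have $\|M\NN(u)\|_{L^2}\les\|U^*\|_{L^6}^3+\|U\|_{L^2}\le C(R')$. By Duhamel's formula, $U$ is a superposition of free waves, truncated in time, of total $H^1$-mass at most $C(R')$. By \eqref{tri} and Minkowski's inequality, $H(U,\dt U)$ varies by at most $C(R')\lambda^\theta$ on this interval. A continuity argument now shows that $H(U,\dt U)$ increases by at most $1$ as long as $\lambda^\theta(1+|t|)\le c(R)$.
\end{proof}

If $n=n_1+n_2+n_3$ with $|n_1|\ge|n_2|\ge|n_3|$, concavity gives
\begin{equation}\label{concave}
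\jb n^\gamma\le\jb{n_1}^\gamma+\gamma\jb{n_1}^{\gamma-1}(\jb{n_2}+\jb{n_3})\le\jb{n_1}^\gamma+\gamma\big(\jb{n_2}^\gamma+\jb{n_3}^\gamma\big).
\end{equation}

\begin{lemma}\label{LEM:X}
Given $R,T\ge1$, there is $R'$ such that $\Phi_N(t)B_R\subset B_{R'}$ for $|t|\le T$ and $N\le\infty$.
\end{lemma}

\begin{proof}
Again we may take $N<\infty$. Let $\|z\|_{b,\varrho}=\|e^{bJ^\gamma}J^\varrho z\|_{L^2}$, so that $\|z\|_X=\|z\|_{a,s-3/2}$, and let $\gamma'=\frac{1+\gamma}2$. By \eqref{concave} and Young's inequality, for $b>0$ and $\varrho\in\R$,
\[
\|J^{-\frac12}\NN(u)\|_{b,\varrho}\les\big(1+\|z\|_{\gamma'b,0}^2\big)\|z\|_{b,\varrho}.
\]
Indeed, the margin $\gamma'-\gamma$ absorbs all polynomial factors in $n_2$ and $n_3$. By Gronwall's inequality, a bound for $\|\cdot\|_{\gamma'b,0}$ on $[-T,T]$ thus gives one for $\|\cdot\|_{b,\varrho}$, provided that the latter is bounded initially. Lemma~\ref{LEM:acl}, with $\lambda=\lambda(R,T)$ small, bounds $\|\cdot\|_{b_0,0}$ for $b_0=\min(\lambda,\frac a2)$. We reach the $X$-norm in finitely many steps.
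\end{proof}

\section{Quasi-invariance and the energy increment}\label{SEC:QI}

In this section, we only assume that $0<\gamma<2-\frac d2$.

\begin{proposition}\label{PROP:QI}
The limit $I_t$ exists in $\mu$-probability and has a jointly measurable version. For every Borel set $A$,
\begin{equation}\label{cov}
\mu(\Phi(t)A)=\int_Ae^{-I_t}d\mu .
\end{equation}
\end{proposition}

This implies Theorem~\ref{THM:main}\,(i). It also gives the inequality
\begin{equation}\label{key}
\mu\big(\Phi(t)z\in A,\ I_t(z)\le\ell\big)\le e^\ell\mu(A).
\end{equation}

\subsection{The renormalized energy}

With $\Lambda_n=e^{a\omega_n^\gamma}\omega_n^s$, equation \eqref{NLW} becomes
\[
\dt g_n=\omega_nh_n,\qquad\dt h_n=-\omega_ng_n-\Lambda_n\ft{\NN(u)}_n .
\]
Let $\eps_0=\frac{1-\gamma}4$ and $\PP=\{(n,n'):|n-n'|\le(\omega_n\omega_{n'})^{\eps_0}\}$. On $\PP$, we have $\omega_n\sim\omega_{n'}$ and
\begin{equation}\label{ratio}
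\big|\log(\Lambda_n/\Lambda_{n'})\big|\les|n-n'|\,\omega_n^{\gamma-1}\les1 .
\end{equation}
Define $\mathfrak r_n(z)$ by
\begin{equation}\label{para}
\Lambda_n\ft{\NN(u)}_n=\sum_{n':(n,n')\in\PP}\ft V_{n-n'}\frac{\Lambda_n}{\Lambda_{n'}}\frac{g_{n'}}{\omega_{n'}}+\mathfrak r_n .
\end{equation}
On $B_R$, with $\dt V=6uv$, we have
\begin{equation}\label{decay}
|\mathfrak r_n|+|\ft V_n|+|\ft{\dt V}_n|\les\jb n^{-10},\qquad|g_n|+|h_n|\les\jb n^2 .
\end{equation}
Only the bound on $\mathfrak r_n$ needs an explanation. We have
\[
\mathfrak r_n=\Lambda_n\sum_{n_1+n_2+n_3=n}\Big(1-\sum_{j=1}^3\ind_\PP(n,n_j)\Big)\ft u_{n_1}\ft u_{n_2}\ft u_{n_3}.
\]
Order the frequencies so that $|n_1|\ge|n_2|\ge|n_3|$. The bracket vanishes if $\jb{n_2}\le c\jb n^{2\eps_0}$ with $c$ small. By \eqref{concave}, each remaining term is $O\big(\jb n^C\jb{n_2}^Ce^{-(1-\gamma)a(\jb{n_2}^\gamma+\jb{n_3}^\gamma)}\big)$. Their sum decays faster than any power of $n$.

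We treat two situations at the same time.
\begin{enumerate}
\item[(S)] The flow is $\Phi$, and $\chi_N(n)=\chi_N(n,n')=\chi(n/N)$.
\item[(T)] The flow is $\Phi_N$, $\chi_N(n)=\ind_{|n|\le N}$, and $\chi_N(n,n')=\chi_N(n)\chi_N(n')$. In this case, $V$, $\dt V$ and $\mathfrak r_n$ are evaluated at $\pi_Nz$.
\end{enumerate}
In both cases, let $E_N=\frac12\sum\chi_N(n)(|g_n|^2+|h_n|^2)$. Let $\Gamma^+$ and $\Gamma^-$ be the symmetric and antisymmetric parts of the kernel $\chi_N(n,n')\ind_\PP(n,n')\Lambda_n/\Lambda_{n'}$. For $j\in\Z^d$, set
\[
Y_j^+=\sum_{n-n'=j}\Gamma^+(n,n')\frac{g_{n'}\cj{g_n}-\ind_{j=0}}{\omega_n\omega_{n'}},\qquad
Y_j^-=\sum_{n-n'=j}\Gamma^-(n,n')\frac{g_{n'}\cj{h_n}}{\omega_{n'}},
\]
and define the real-valued functionals
\[
\RR_N=\frac12\sum_j\ft V_jY_j^+,\qquad
\QQ_N=\frac12\sum_j\ft{\dt V}_jY_j^+-\sum_j\ft V_jY_j^--\sum_n\chi_N(n)\mathfrak r_n\cj{h_n}.
\]
By \eqref{para},
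\[
\dt E_N=-\sum_{n,n'}(\Gamma^++\Gamma^-)(n,n')\ft V_{n-n'}\frac{g_{n'}\cj{h_n}}{\omega_{n'}}-\sum_n\chi_N(n)\mathfrak r_n\cj{h_n}.
\]
By the symmetry $(n,n')\mapsto(-n',-n)$, the contribution of $\Gamma^+$ is $-\frac12\sum_j\ft V_j\dt Y_j^+$. Hence, along the flow,
\begin{equation}\label{energy}
\dt(E_N+\RR_N)=\QQ_N .
\end{equation}
The subtraction of $\ind_{j=0}$ in both $\RR_N$ and $\QQ_N$ is the simultaneous renormalization of \cite{OT}.

\begin{lemma}\label{LEM:RQ}
The functionals $\RR_N$ and $\QQ_N$ converge in $L^1(B_R,\mu)$, for every $R$, to limits $\RR$ and $\QQ$ which are the same in cases {\rm (S)} and {\rm (T)}. Moreover, for all $R,p<\infty$,
\begin{equation}\label{expint}
\sup_N\int_{B_R}e^{p(|\RR_N|+|\QQ_N|)}d\mu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ratio}, and since $|\chi(n/N)-\chi(n'/N)|\les|n-n'|/\omega_n$ on $\PP$, we have $|\Gamma^+|\les1$ and $|\Gamma^-|\les|n-n'|\omega_n^{\gamma-1}$. The kernels have the same pointwise limits in both cases. The $Y_j^\pm$ are centered Gaussian quadratic forms, and the part of $Y_j^\pm$ with $|n|>L$ has squared $L^2(\mu)$-norm at most
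\[
C\jb j^2\sum_{|n|>L}\big(\omega_n^{-4}+\omega_n^{2\gamma-4}\big)=:\jb j^2\eps_L^2 .
\]
Here $\eps_L\to0$ as $L\to\infty$, because $\gamma<2-\frac d2$. Together with \eqref{decay}, this gives the convergence.

On $B_R$, the terms with $|n|\le L$ and the terms containing $\mathfrak r_n$ contribute at most $C(R,L)$. By \eqref{decay} and \eqref{hyp}, the other terms have $L^q(B_R,\mu)$-norm at most $C(R)\eps_Lq$ for all $q\ge2$. Choosing $L=L(R,p)$ large gives \eqref{expint}.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:QI}}

Consider case (T), and put $I_t^N=E_N\circ\Phi_N(t)-E_N$. By Liouville's theorem for the low modes and the rotation invariance of the high modes,
\begin{equation}\label{covN}
\mu(\Phi_N(t)A)=\int_Ae^{-I_t^N}d\mu .
\end{equation}
Let $A\subset B_R$ with $\mu(A)>0$, and let $|t|\le T$. Set $d\rho_N=e^{-\RR_N}d\mu$ and $y(t)=\rho_N(\Phi_N(t)A)$. By \eqref{covN} and \eqref{energy}, we have $y'(t)=-\int_{\Phi_N(t)A}\QQ_Nd\rho_N$. Lemma~\ref{LEM:X}, \eqref{expint} and Jensen's inequality give
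\[
|y'|\le y\log(C_0/y)
\]
with $C_0\ge y$ independent of $N$. Thus $y(t)/C_0\le(y(0)/C_0)^{e^{-T}}$. Using Cauchy--Schwarz and \eqref{expint} at both ends, we get $\mu(\Phi_N(t)A)\le C\mu(A)^\vartheta$ with $\vartheta=e^{-T}/4$. This bound is trivial if $\mu(A)=0$. By Lemma~\ref{LEM:X} again, every Borel set $A$ satisfies
\begin{equation}\label{uac}
\mu\big(B_R\cap\Phi_N(t)^{-1}A\big)\le C(R,T)\,\mu(A)^\vartheta,\qquad|t|\le T .
\end{equation}
By Lemma~\ref{LEM:basic}\,(i) and Fatou's lemma, \eqref{uac} also holds for $N=\infty$ if $A$ is open. By outer regularity, it then holds for $N=\infty$ and all Borel sets $A$.

We now pass to the limit in \eqref{energy}, in both cases (S) and (T). A measurable function agrees with a continuous one outside a set of arbitrarily small measure. Hence Lemma~\ref{LEM:RQ} and \eqref{uac} show that $\RR_N$ and $\QQ_N$, composed with the relevant flow at time $\tau$, converge in measure to $\RR\circ\Phi(\tau)$ and $\QQ\circ\Phi(\tau)$. By \eqref{expint} and \eqref{uac}, these compositions have exponential tails on $B_R$, uniformly in $N$ and $|\tau|\le T$. Therefore the increments of $E_N$ converge in $L^1(B_R,\mu)$, in both cases, to
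\[
I_t=\RR-\RR\circ\Phi(t)+\int_0^t\QQ\circ\Phi(\tau)\,d\tau .
\]
This expression is jointly measurable.

Finally, \eqref{covN} and \eqref{uac} give $\int_Ae^{-I_t^N}d\mu\le\mu(B_R^c)+C(R,T)\mu(A)^\vartheta$ for every $R$. Thus the functions $e^{-I_t^N}$ are uniformly integrable. For bounded continuous $\phi$, we may then let $N\to\infty$ in
\[
\int\phi\,d\mu=\int\phi(\Phi_N(t)z)\,e^{-I_t^N(z)}d\mu .
\]
This gives \eqref{cov}.\qed

\section{The forward--backward estimate}\label{SEC:test}

We now prove Theorem~\ref{THM:test}. Call a quantity \emph{negligible} if it is $O(e^{-cN^\gamma})$ for some $c>0$. Since $\beta\gamma>1$, a negligible quantity remains so after multiplication by $e^{CT}$.

Let $\mathcal A=\{n:N<|n|\le1.3N\}$, which contains $\SSS$ and $\SSS+k$. For $n\in\mathcal A$, we have $\frac12\le\sigma_n/\sigma_{n\pm k}\le2$, because $KN^{\gamma-1}\to0$. Call $z$ \emph{tame} if $|\gf_n(z)|\le\log T$ for all $n\in\mathcal A$. Then
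\begin{equation}\label{tame}
\mu(z\text{ is not tame})\les N^de^{-(\log T)^2}\le T^{-1}.
\end{equation}

\begin{lemma}\label{LEM:corr}
Let $|t|\le T$ and $j\in\{k,-k\}$, and let $\mathcal T\subset\mathcal A$ satisfy $\mathcal T+j\subset\mathcal A$. Let $c_n(z)$, $n\in\mathcal T$, be functions on $\{\|z\|\le R\}$ whose moduli and Lipschitz constants are at most $e^{CT}$. Define
\[
Z(z)=\sum_{n\in\mathcal T}c_n(z)\Big(\gf_{n+j}(\Phi(t)z)\,\cj{\gf_n(z)}-\alpha(t,z;n+j,n)\frac{\sigma_n}{\sigma_{n+j}}\Big).
\]
Then, for $1\le L\le T$,
\[
\mu\big(\|z\|\le R,\ z\text{ and }\Phi(t)z\text{ are tame},\ |Z(z)|\ge L\|c(z)\|_{\ell^2}+1\big)\les L^{-\frac23}\log T .
\]
\end{lemma}

\begin{proof}
Write $z=z^\flat+z^\sharp$ with $z^\flat=\pi_Nz$. These two parts are independent, and $\|z^\flat\|\le\|z\|$. By Chebyshev's inequality, outside an event of probability $T^{-1}$,
\begin{equation}\label{small}
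\|z^\sharp\|\le N^Ce^{-aN^\gamma}.
\end{equation}
Define
\[
G_n=\sigma_{n+j}^{-1}\big(\Phi(t)z^\flat+D\Phi(t)(z^\flat)[z^\sharp]\big)^\wedge_{n+j}.
\]
Suppose that $\|z\|\le R$ and that \eqref{small} holds. Taylor's formula and Lemma~\ref{LEM:basic}\,(ii) give
\[
|\gf_{n+j}(\Phi(t)z)-G_n|\les\sigma_{n+j}^{-1}e^{CT}\|z^\sharp\|^2\les e^{CT}e^{-a(2-1.3^\gamma)N^\gamma},
\]
which is negligible. Replacing $z$ by $z^\flat$ in $c_n$ and in $\alpha$ also produces negligible errors.

Conditionally on $z^\flat$, we have
\[
G_n=b_n+\sum_{|n'|>N}\big(A_{nn'}\gf_{n'}+B_{nn'}\cj{\gf_{n'}}\big)
\]
with deterministic coefficients. By \eqref{alpha}, $A_{nn}=\alpha(t,z^\flat;n+j,n)\sigma_n/\sigma_{n+j}$. Put
\[
Z_0=\sum_{n\in\mathcal T}c_n(z^\flat)\big(G_n\cj{\gf_n}-A_{nn}\big).
\]
On the intersection of \eqref{small} with the event in the statement, $Z-Z_0$ is negligible. Hence, on this intersection,
\begin{equation}\label{two}
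\max_{n\in\mathcal T}|G_n|\le2\log T\qquad\text{and}\qquad|Z_0|\ge L\|c(z^\flat)\|_{\ell^2}+\tfrac12 .
\end{equation}

We fix $z^\flat$ with $\|z^\flat\|\le R$ and bound the conditional probability of \eqref{two}. If $\E|G_n|^2\ge L^{4/3}$ for some $n$, then \eqref{CW} shows that the first condition has probability $O(L^{-2/3}\log T)$. Otherwise, we write
\[
Z_0=\sum_nc_nb_n\cj{\gf_n}+\sum_{n,n'}c_nA_{nn'}\big(\gf_{n'}\cj{\gf_n}-\ind_{n=n'}\big)+\sum_{n,n'}c_nB_{nn'}\cj{\gf_{n'}}\,\cj{\gf_n}.
\]
The three sums are orthogonal, and
\[
\E|Z_0|^2\le\sum_n|c_n|^2\Big(|b_n|^2+\sum_{n'}\big(|A_{nn'}|^2+2|B_{nn'}|^2\big)\Big)\le2\sum_n|c_n|^2\,\E|G_n|^2\le2L^{\frac43}\|c\|_{\ell^2}^2 .
\]
By Chebyshev's inequality, the second condition in \eqref{two} has probability at most $2L^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:test}]
For $n\in\SSS$, let
\[
\alpha_n(z)=\alpha(t,z;n+k,n),\qquad c_n(z)=\cj{\alpha_n(z)}\,(r_n-r_n^{-1}),
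\]
so that $\|c(z)\|_{\ell^2}=\Theta_t(z)$. We apply Lemma~\ref{LEM:corr} twice, with $L/4$ in place of $L$. The bounds required on the coefficients follow from Lemma~\ref{LEM:basic}.

First, take the time $t$, $j=k$, $\mathcal T=\SSS$ and the coefficients $c_n$. With $w=\Phi(t)z$, the corresponding sum is
\[
Z_+(z)=\sum_{n\in\SSS}c_n(z)\big(\gf_{n+k}(w)\cj{\gf_n(z)}-\alpha_n(z)r_n\big).
\]
Second, take the variable $w$ in the ball of radius $C(R)$, the time $-t$, $j=-k$ and $\mathcal T=\SSS+k$. The coefficient of index $n+k$ is now $\cj{c_n(\Phi(-t)w)}$. By Lemma~\ref{LEM:basic}\,(iii), the corresponding sum $Z_-$ satisfies
\[
\cj{Z_-(w)}=\sum_{n\in\SSS}c_n(z)\big(\gf_{n+k}(w)\cj{\gf_n(z)}-\alpha_n(z)r_n^{-1}\big).
\]
Subtracting, we obtain the exact identity
\begin{equation}\label{identity}
\cj{Z_-(\Phi(t)z)}-Z_+(z)=\Theta_t(z)^2 .
\end{equation}

Let $\mathcal E_\pm$ be the two events of Lemma~\ref{LEM:corr}, each enlarged by the set of non-tame points. By \eqref{tame}, $\mu(\mathcal E_\pm)\les L^{-2/3}\log T$. Suppose that $\|z\|\le R$, $\Theta_t(z)\ge L$, $z\notin\mathcal E_+$ and $\Phi(t)z\notin\mathcal E_-$. Then \eqref{identity} gives
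\[
\Theta_t^2\le2\big(\tfrac14L\Theta_t+1\big)\le\tfrac12\Theta_t^2+2,
\]
which is impossible for $L\ge10$. By \eqref{key}, the event in Theorem~\ref{THM:test} therefore has measure at most $\mu(\mathcal E_+)+e^\ell\mu(\mathcal E_-)$.
\end{proof}

\section{Resonant scattering of the high frequencies}\label{SEC:scat}

This section is deterministic. For the solution with initial datum $z$, let
\[
F_t(\xi)=\int_0^te^{i\xi\tau}\ft V_k(\tau)\,d\tau .
\]
If $\|z\|\le R$ and $0\le t\le T$, then $|\ft V_k|\les1$, and so $|F_t'|\les T^2$.

\begin{proposition}\label{PROP:scat}
Let $\|z\|\le R$, $\|z\|_X\le T$ and $0\le t\le T$. Then
\[
\Theta_t(z)^2\ge cN^{d-4+2\gamma}\bigg(\frac1K\int_{2K/3}^{4K/3}|F_t(\xi)|^2d\xi-C\bigg).
\]
\end{proposition}

The proof rests on a first order expansion of $\alpha$. We first have to exclude that a high frequency perturbation leaks to the low frequencies, is amplified there, and comes back.

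\begin{lemma}\label{LEM:Born}
Under the same assumptions, for $n\in\SSS$ and every small $\eps>0$,
\[
|\alpha(t,z;n+k,n)|=\frac{|F_t(k\cdot n/|n|)|}{2\sqrt{\omega_n\omega_{n+k}}}+O(T^2N^{-2+\eps}).
\]
\end{lemma}

\begin{proof}
By \eqref{beta}, we can choose $b$ with $d-1<b<\beta-1$, and then $\theta$ with $\frac1b<\theta<\frac1{d-1}$. Let $M$ and $\varphi$ be as in Section~\ref{SEC:det}, with $\lambda=T^{-b}$. Since $M(n')-1\le\lambda\jb{n'}e^{\frac a2\jb{n'}^\gamma}$, we have
\[
\|Mz\|\le\|z\|+C\lambda\|z\|_X\les1 .
\]
As $\lambda^\theta T\to0$, Lemma~\ref{LEM:acl} gives $\|Mu(\tau)\|_{H^1}\les1$ for $0\le\tau\le T$.

Let $y$ solve \eqref{lin} with $y(0)=\zeta e_n$, $|\zeta|=1$. We have $M(n_1+n_2+n_3)^{-1}\le M(n_1)^{-1}M(n_2)M(n_3)$. Taking moduli of Fourier coefficients and using $H^1\subset L^6$, we get
\[
\|M^{-1}\VV(y+\cj y)\|\les\big(1+\|Mu\|_{H^1}^2\big)\|M^{-1}y\| .
\]
Gronwall's inequality yields $\|M^{-1}y(\tau)\|\les e^{CT}N^{\frac12}M(n)^{-1}$. Now $\varphi(2r)\ge2^\gamma\varphi(r)$, and $\varphi(N)=\min(T^{\beta-b},\frac a2T^{\beta\gamma})$ grows like a power of $T$ with exponent larger than one. Therefore
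\[
\|\pi_{N/2}y(\tau)\|\les e^{CT}e^{\varphi(0.55N)-\varphi(1.1N)}\le e^{-T},\qquad0\le\tau\le T .
\]
Thus $y_1=\pi_{N/2}^\perp y$ solves
\[
i\partial_\tau y_1=Jy_1+\VV_1(y_1+\cj{y_1})+O_{L^2}(e^{-T}),\qquad\VV_1=\pi_{N/2}^\perp\VV\pi_{N/2}^\perp .
\]
By the H\"older and Sobolev inequalities, $\|\VV_1\|_{L^2\to L^2}\les N^{-1+d/q}\|V\|_{L^q}$ for large $q$. Lemma~\ref{LEM:basic}\,(iv) then gives
\[
\int_0^T\|\VV_1(\tau)\|_{L^2\to L^2}\,d\tau\les TN^{-1+\eps/2}\ll1 .
\]
Iterating Duhamel's formula once, we obtain, in $L^2$,
\[
y_1(t)=\zeta e^{-it\omega_n}e_n-i\int_0^te^{-i(t-\tau)J}\VV_1(\tau)\big(\zeta e^{-i\tau\omega_n}e_n+\cj\zeta e^{i\tau\omega_n}e_{-n}\big)d\tau+O(T^2N^{-2+\eps}).
\]
Taking the complex-linear part of the coefficient at $n+k$ gives
\[
\alpha(t,z;n+k,n)=\frac{-ie^{-it\omega_{n+k}}}{2\sqrt{\omega_n\omega_{n+k}}}F_t(\omega_{n+k}-\omega_n)+O(T^2N^{-2+\eps}).
\]
The lemma follows from $|F_t'|\les T^2$ and
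\begin{equation}\label{phase}
\omega_{n+k}-\omega_n=\frac{k\cdot n}{|n|}+O(K^2/N).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:scat}]
Let $n\in\SSS$. By \eqref{phase}, we have $\omega_{n+k}-\omega_n\sim K$. Hence $\log r_n\sim KN^{\gamma-1}$, and $r_n-r_n^{-1}\ges N^{\gamma-1}$.

Consider the points $x\in\R^d$ with $1.11N\le|x|\le1.19N$ and $\frac23K\le k\cdot x/|x|\le\frac43K$. A lattice point $n$ nearest to such an $x$ belongs to $\SSS$ and satisfies
\[
\big|F_t(k\cdot n/|n|)-F_t(k\cdot x/|x|)\big|\les T^2K/N\les1,
\]
because $\beta>2$. For $d=2,3$, the image of the surface measure of the unit sphere under $x\mapsto k\cdot x$ has density at least $c/K$ on $(-3K,3K)$. Integrating over these $x$ in polar coordinates, we find
\[
\sum_{n\in\SSS}|F_t(k\cdot n/|n|)|^2\ge cN^d\bigg(\frac1K\int_{2K/3}^{4K/3}|F_t|^2d\xi-C\bigg).
\]
Choose $\eps$ so small that $T^2N^{-2+\eps}\le N^{-1}$. The proposition now follows from Lemma~\ref{LEM:Born} and \eqref{Theta}.
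\end{proof}

\section{Non-degeneracy of the potential}\label{SEC:nondeg}

Let $p=(3K,4K)$ and $q=(0,4K)$, completed by a zero if $d=3$. Then $p-q=k$, $|p|=5K$, $|q|=4K$, and
\[
\xi_0:=\omega_p-\omega_q=K+O(K^{-1}).
\]
Fix $\gamma_1\in(\gamma,1)$ and a Gevrey bump function $\psi\ge0$, supported in $[0,1]$, with $\int\psi=1$ and $|\ft\psi(\xi)|\les e^{-|\xi|^{\gamma_1}}$. Define
\[
W(z)=\int_0^1\psi(\tau)e^{i\xi_0\tau}\ft V_k(\tau)\,d\tau,\qquad
\mathcal D_t(z)=\int_0^{(t-1)_+}|W(\Phi(\tau)z)|^2d\tau .
\]

\begin{lemma}\label{LEM:Planch}
If $\|z\|\le R$ and $0\le t\le T$, then
\[
\mathcal D_t(z)\les\int_{2K/3}^{4K/3}|F_t(\xi)|^2d\xi+1 .
\]
\end{lemma}

\begin{proof}
Let $f=\ind_{[0,t]}\ft V_k$. For $0\le\tau\le t-1$, we have $W(\Phi(\tau)z)=\int\psi(\tau')e^{i\xi_0\tau'}f(\tau+\tau')d\tau'$. By Plancherel's theorem,
\[
\mathcal D_t\les\int_\R|\ft\psi(\xi-\xi_0)|^2|F_t(\xi)|^2d\xi .
\]
Outside $[\frac23K,\frac43K]$, we have $|\xi-\xi_0|\ge K/4$. This region contributes $O(Te^{-2(K/4)^{\gamma_1}})$, which is bounded since $K^\gamma\sim\log T$ and $\gamma_1>\gamma$.
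\end{proof}

\begin{lemma}\label{LEM:ball}
We have $\mu\big(\|z\|\le R,\ |W(z)|\le T^{-10\delta}\big)\les T^{-\delta/5}$.
\end{lemma}

\begin{proof}
Write $z=z^0+\zeta e_p+\zeta'e_q$, where $\zeta=\sigma_p\gf_p$ and $\zeta'=\sigma_q\gf_q$. We condition on $z^0$, which we may assume to satisfy $\|z^0\|\le R$. Let $P$ be the Taylor polynomial of degree two of $W$ at $z^0$, in the variables $\zeta,\cj\zeta,\zeta',\cj{\zeta'}$. By Lemma~\ref{LEM:basic}\,(ii), if $\|z\|\le R$ then
\begin{equation}\label{Taylor}
|W(z)-P|\les K^{\frac32}(|\zeta|+|\zeta'|)^3 .
\end{equation}

We first compute the coefficient of $\zeta\cj{\zeta'}$ in $P$. In this paragraph, $\zeta$ and $\zeta'$ are arbitrary complex numbers of modulus one. Let $u$ be the solution with datum $z^0$. Let $u_p$ and $u_q$ be its first variations in the directions $\zeta e_p$ and $\zeta'e_q$, and let $u_{pq}$ be the mixed second variation. Then
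\[
D^2W(z^0)[\zeta e_p,\zeta'e_q]=6\int_0^1\psi(\tau)e^{i\xi_0\tau}(u_pu_q+uu_{pq})^\wedge_k(\tau)\,d\tau .
\]
Write $u_p=u_p^0+u_p^1$, where $u_p^0=(2\omega_p)^{-\frac12}\big(\zeta e^{-i\tau\omega_p}e_p+\cj\zeta e^{i\tau\omega_p}e_{-p}\big)$, and likewise for $q$. The functions $u_p^1$ and $u_{pq}$ have zero initial data and solve
\[
(\partial_\tau^2+J^2+V)u_p^1=-Vu_p^0,\qquad(\partial_\tau^2+J^2+V)u_{pq}=-6uu_pu_q .
\]
Since $\|u_p^0\|_{L^\infty}\les K^{-\frac12}$, the energy estimate on $[0,1]$ gives $\|u_p^1\|_{H^1}\les K^{-\frac12}$. Hence $\|u_p\|_{L^6}\les K^{-\frac12}$. The same bounds hold for $q$, and so $\|u_{pq}\|_{H^1}\les K^{-1}$. For any $w,w'\in H^1$, we have
\[
|(ww')^\wedge_k|\les K^{-1}\|w\|_{H^1}\|w'\|_{H^1}.
\]
Moreover, the frequencies $k\pm p$ and $k\pm q$ have size at least $4K$. Thus $uu_{pq}$, $u_p^1u_q^1$, $u_p^0u_q^1$ and $u_p^1u_q^0$ all contribute $O(K^{-2})$. Computing the contribution of $u_p^0u_q^0$, we get
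\[
D^2W(z^0)[\zeta e_p,\zeta'e_q]=\frac{3\,\zeta\cj{\zeta'}}{\sqrt{\omega_p\omega_q}}+O(K^{-2}).
\]
The coefficient of $\zeta\cj{\zeta'}$ in $P$ therefore has modulus at least $c/K$.

The monomial $\gf_p\cj{\gf_q}$ is orthogonal to all other monomials of degree at most two. Hence
\[
\|P\|_{L^2}\ges K^{-1}\sigma_p\sigma_q\ges K^{-C}e^{-a(4^\gamma+5^\gamma)K^\gamma}.
\]
Let $\eta=e^{-a(4^\gamma+5^\gamma+\frac12)K^\gamma}$. By \eqref{scales}, $\eta\ge e^{-10aK^\gamma}\ge T^{-10\delta}$. Outside an event of probability $2e^{-K^2}$, we have $|\gf_p|,|\gf_q|\le K$. The error in \eqref{Taylor} is then at most $K^Ce^{-3a4^\gamma K^\gamma}\le\eta$, because $2\cdot4^\gamma-5^\gamma\ge\frac34$. So $|W|\le\eta$ implies $|P|\le2\eta$. By \eqref{CW}, the latter event has probability at most
\[
CK^Ce^{-aK^\gamma/4}\les e^{-aK^\gamma/5}\les T^{-\delta/5}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{THM:main} and Corollary \ref{COR}}\label{SEC:proof}

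\subsection{Growth of the energy increment}

Let $\ell=\frac\delta{10}\log T$ and
\[
\mathcal L_T(z)=\{t\in[0,T]:I_t(z)\le\ell\}.
\]
We shall prove that, for every $R\ge1$ and all large $T$,
\begin{equation}\label{final}
\int_{\|z\|\le R}|\mathcal L_T(z)|\,d\mu\le C(R)\,T^{1-\frac\delta{10}} .
\end{equation}
Since $\mu(\|z\|_X>T)\les T^{-2}$, we may assume that $\|z\|_X\le T$. Every $t\in\mathcal L_T(z)$ falls into one of three cases.

\medskip\noindent
{\bf Case (i):} $|W(\Phi(t)z)|\le T^{-10\delta}$.

Fix $t$. We have $\|\Phi(t)z\|\le C(R)$. By \eqref{key} and Lemma~\ref{LEM:ball}, the set of $z$ for which this case occurs has measure at most $Ce^\ell T^{-\delta/5}=CT^{-\delta/10}$.

\medskip\noindent
{\bf Case (ii):} $\mathcal D_t(z)\ge T^{1-21\delta}$.

By Lemma~\ref{LEM:Planch} and Proposition~\ref{PROP:scat},
\[
\Theta_t(z)^2\ges K^{-1}N^{d-4+2\gamma}T^{1-21\delta}=K^{-1}T^{\kappa-21\delta}.
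\]
Hence $\Theta_t(z)\ge T^{\kappa/4}$ for large $T$. For fixed $t$, Theorem~\ref{THM:test} shows that the set of $z$ for which this case occurs has measure at most $CT^{\delta/10}T^{-\kappa/6}\log T\les T^{-\delta/10}$.

\medskip\noindent
{\bf Case (iii):} $|W(\Phi(t)z)|>T^{-10\delta}$ and $\mathcal D_t(z)<T^{1-21\delta}$.

Fix $z$, and let $t_*$ be the supremum of such times, if there are any. By continuity, $\mathcal D_{t_*}(z)\le T^{1-21\delta}$. By Chebyshev's inequality, the times in $[0,t_*-1]$ with $|W(\Phi(t)z)|>T^{-10\delta}$ have measure at most $T^{1-\delta}$. Thus this case occurs for a set of times of measure at most $T^{1-\delta}+1$.

\medskip
Fubini's theorem now gives \eqref{final}. By the Borel--Cantelli lemma, for almost every $z$ with $\|z\|\le R$, we have $|\mathcal L_T(z)|\le T^{1-\delta/20}$ for all large dyadic $T$. The sets $\mathcal L_T(z)$ increase with $T$, and $\delta$ does not depend on $R$. This proves Theorem~\ref{THM:main}\,(ii) with $c=\delta/20$.

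By dominated convergence, it follows that every probability measure $\nu\ll\mu$ satisfies
\begin{equation}\label{Cesaro}
\lim_{T\to\infty}\frac1T\int_0^T\nu(I_t\le c\log T)\,dt=0 .
\end{equation}

\subsection{Singularity of the invariant measures}

Let $\rho$ be an invariant probability measure. Since $\Phi(t)$ preserves the $\mu$-null sets, the absolutely continuous part of $\rho$ is also invariant. Suppose that this part is not zero, and normalize it to a probability measure $\nu=G\mu$.

By \eqref{cov}, the invariance of $\nu$ means that $G(\Phi(t)z)e^{-I_t(z)}=G(z)$ almost everywhere. Thus $I_t=\log G\circ\Phi(t)-\log G$ holds $\nu$-almost everywhere. Using the invariance again, we get
\[
\sup_t\nu(I_t>L)\le2\nu\big(|\log G|>L/2\big)\longrightarrow0\qquad\text{as }L\to\infty .
\]
This contradicts \eqref{Cesaro}, and the proof of Theorem~\ref{THM:main} is complete.\qed

\subsection{Proof of Corollary \ref{COR}}

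(i) This is an instance of Krengel's stochastic ergodic theorem \cite{Kr}; we include a short argument. Let $\bar f_T=\frac1T\int_0^Tf_t\,dt$, and let $P_\tau G=f_\tau\cdot G\circ\Phi(-\tau)$. Since $P_\tau f_t=f_{t+\tau}$, we have $\|P_\tau\bar f_T-\bar f_T\|_{L^1}\le2|\tau|/T$.

Suppose that $\int\min(1,\bar f_{T_j})d\mu\ge\eps>0$ for some sequence $T_j\to\infty$. By Koml\'os' theorem \cite{Ko}, a bounded sequence in $L^1$ has a subsequence whose arithmetic means converge almost everywhere to an integrable function. Let $G$ be such a limit for $\bar f_{T_j}$. The operator $P_\tau$ preserves almost everywhere convergence, so $P_\tau G=G$ for all $\tau$. By concavity and dominated convergence, $\int\min(1,G)d\mu\ge\eps$. Thus $G\mu$ is a non-zero finite invariant measure, which contradicts Theorem~\ref{THM:main}\,(iii).

(ii) Let $A_0$ be a $\mu$-null set carrying the singular part of $\rho$, and let $A_{t,T}=\{f_t>T^c\}\setminus A_0$. Then $\mu(A_{t,T})\le T^{-c}$, so $\rho(A_{t,T})\to0$ as $T\to\infty$, uniformly in $t$. On the other hand, $\Phi(t)_*\nu(A_{t,T})=\nu(I_t>c\log T)$. We conclude by \eqref{Cesaro}.

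(iii) By \eqref{Cesaro}, we have $\mu(I_t>c\log t)\ge\frac12$ outside a set of times of density zero. Now
\[
\int f_t\log f_t\,d\mu=\int I_t\,d\mu,\qquad\int f_t^p\,d\mu=\int e^{(p-1)I_t}d\mu,
\]
and the negative part of $I_t$ has integral at most $\int e^{-I_t}d\mu=1$. Both bounds follow.\qed

\begin{thebibliography}{99}

\bibitem{Bo} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{CW} A.~Carbery, J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{Ch} X.~Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{Coe} J.~Coe, \emph{Singular evolution of Gaussian measures under energy-critical and supercritical nonlinear Schr\"odinger equations}, arXiv:2611.03065.

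\bibitem{CT} J.~Coe, L.~Tolomeo, \emph{Sharp quasi-invariance threshold for the cubic Szeg\H{o} equation}, arXiv:2404.14950.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{dSC} D.~O.~da Silva, A.~J.~Castro, \emph{Global well-posedness for the nonlinear wave equation in analytic Gevrey spaces}, arXiv:1909.11998.

\bibitem{DT} A.~Debussche, Y.~Tsutsumi, \emph{Quasi-invariance of Gaussian measures transported by the cubic NLS with third-order dispersion on $\mathbf T$}, arXiv:2002.04899.

\bibitem{ES} D.~J.~Evans, D.~J.~Searles, \emph{The fluctuation theorem}, Adv. Phys. 51 (2002), 1529--1585.

\bibitem{FS} J.~Forlano, K.~Seong, \emph{Transport of Gaussian measures under the flow of one-dimensional fractional nonlinear Schr\"odinger equations}, arXiv:2102.13398.

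\bibitem{GOTW} T.~S.~Gunaratnam, T.~Oh, N.~Tzvetkov, H.~Weber, \emph{Quasi-invariant Gaussian measures for the nonlinear wave equation in three dimensions}, Probab. Math. Phys. 3 (2022), 343--379.

\bibitem{Ka} L.~Kapitanski, \emph{Some generalizations of the Strichartz--Brenner inequality}, Leningrad Math. J. 1 (1990), 693--726.

\bibitem{Ko} J.~Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. 18 (1967), 217--229.

\bibitem{Kr} U.~Krengel, \emph{Ergodic theorems}, de Gruyter, Berlin, 1985.

\bibitem{LX} J.~Liu, D.~Xiang, \emph{Exact global control of small divisors in rational normal form}, arXiv:2307.12652.

\bibitem{NT} N.~Nikov, L.~Tolomeo, \emph{Gaussian measures under the Navier--Stokes and heat flows are mutually singular}, arXiv:2610.23591.

\bibitem{OT} T.~Oh, N.~Tzvetkov, \emph{Quasi-invariant Gaussian measures for the two-dimensional defocusing cubic nonlinear wave equation}, J. Eur. Math. Soc. 22 (2020), 1785--1826.

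\bibitem{SeT} S.~Selberg, A.~Tesfahun, \emph{On the radius of spatial analyticity for the 1d Dirac--Klein--Gordon equations}, J. Differential Equations 259 (2015), 4732--4744.

\bibitem{Si} B.~Simon, \emph{The $P(\varphi)_2$ Euclidean (quantum) field theory}, Princeton University Press, 1974.

\bibitem{STX} P.~Sosoe, W.~J.~Trenberth, T.~Xian, \emph{Quasi-invariance of fractional Gaussian fields by the nonlinear wave equation with polynomial nonlinearity}, Differential Integral Equations 33 (2020), 393--430.

\bibitem{SuT} C.~Sun, N.~Tzvetkov, \emph{Almost sure global nonlinear smoothing for the 2D NLS}, arXiv:2512.13088.

\bibitem{ToV} L.~Tolomeo, N.~Visciglia, \emph{Quasi invariant Gaussian measures for the nonlinear Schr\"odinger equation on $\T^2$}, arXiv:2512.13113.

\bibitem{Tz} N.~Tzvetkov, \emph{Quasiinvariant Gaussian measures for one-dimensional Hamiltonian partial differential equations}, Forum Math. Sigma 3 (2015), e28.

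\bibitem{TV} N.~Tzvetkov, N.~Visciglia, \emph{Invariant measures and long-time behavior for the Benjamin--Ono equation}, Int. Math. Res. Not. 2014, no.~17, 4679--4714.

\bibitem{Zh} P.~Zhidkov, \emph{Korteweg--de Vries and nonlinear Schr\"odinger equations: qualitative theory}, Lecture Notes in Mathematics 1756, Springer, 2001.

\end{thebibliography}

\end{document}
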